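\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Unbiased Monte Carlo for rough differential equations]
{From Gaussian integration by parts to unbiased Monte Carlo
for rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian rough paths, fractional Brownian motion, unbiased estimation,
multilevel Monte Carlo, lower bounds}
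\subjclass[2020]{60G15, 60L20, 65C05, 65C30}

\begin{abstract}
We study the cost of computing $Ef(Y)$, where $Y$ solves a differential equation
driven by a Gaussian rough path and $f$ is a smooth, possibly path-dependent
functional. The exponents in the usual multilevel bounds tend to infinity as the
noise gets rougher. We construct an unbiased estimator with finite variance and
finite expected work, so that a mean square error $\eps^2$ costs
$\cO(\eps^{-2})$. This covers fractional Brownian motion with any Hurst parameter
$H>1/4$, needs no ellipticity, and the exponent $2$ is optimal. For covariances
of roughness $\rho$ without further structure and discretely monitored payoffs
we find a threshold. The cost $\cO(\eps^{-2})$ persists for $\rho<4/3$, while for
$\rho>4/3$ the complexity is of exact order $\eps^{-\rho/(2-\rho)}$.
\end{abstract}

\maketitle

\section{Introduction}

We are interested in expectations $Ef(Y)$ for the rough differential equation
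(RDE)
\begin{equation}\label{eq:rde}
dY_t=V_0(Y_t)\,dt+\sum_{i=1}^dV_i(Y_t)\,dX^i_t,\qquad Y_0=y_0\in\R^e,\quad
0\le t\le1,
\end{equation}
driven by the canonical lift of a Gaussian process $X$, see \cite{FV10}. The
vector fields are smooth and bounded together with all their derivatives. A
parameter $\rho\in[1,2)$ measures the roughness of $X$. For fractional Brownian
motion (fBm) with $1/4<H\le1/2$ it equals $1/(2H)$.

Multilevel Monte Carlo \cite{G08} was brought to this setting by Bayer, Friz,
Riedel and Schoenmakers \cite{BFRS16}. They proved that the simplified Euler
scheme of \cite{DNT12} converges in $L^2$ at any rate below $1/\rho-1/2$. For
Lipschitz $f$ they deduced that a mean square error (MSE) $\eps^2$ costs
$\cO(\eps^{-\theta})$ for all $\theta>2\rho/(2-\rho)$ if $X$ can be sampled in
almost linear time, and for all $\theta>4\rho/(2-\rho)$ in general. Smooth
payoffs have a smaller bias. Le\'on, Liu and Tindel \cite{LLT23} obtained the
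weak rate $4H-1$, up to an arbitrarily small loss, for an Euler scheme with
$1/3<H<1/2$. Huber \cite{Hub26} showed that $4H-1$ is the exact weak rate for
signatures when $1/4<H<1/2$. Even with this rate, the multilevel exponent is
$4H/(4H-1)$. It exceeds $2$ for all $H<1/2$ and diverges as $H\downarrow1/4$.

For Brownian motion and smooth payoffs, on the other hand, the antithetic method
of Giles and Szpruch \cite{GS14} has cost $\cO(\eps^{-2})$. This is the cost of
averaging exact samples. Nearly the same order is reached in \cite{CDN19} for fBm
with $H>3/4$. The question is whether noise rougher than Brownian motion forces a
higher cost. We show that it does not.

Let us describe the payoffs and the cost. Fix finitely many \emph{dates}
$T_1,\dots,T_r\in(0,1]$ and put
\[
\cH=L^2([0,1],\nu;\R^e),\qquad \nu=dt+\delta_{T_1}+\dots+\delta_{T_r}.
\]
We write $f\in C^m_b(\cH)$ if $f\colon\cH\to\R$ has bounded continuous Fr\'echet
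derivatives of orders $0,\dots,m$, and $|f|_m$ for the sum of their supremum
norms. An example is a smooth function of $Y_{T_1},\dots,Y_{T_r}$ and
$\int_0^1Y_t\,dt$. Integrals $\int_0^1g(Y_t)\,dt$ with $g\in C_b^\infty$ are
included by enlarging \eqref{eq:rde}. If $f$ depends only on the values at the
dates, we call it \emph{discretely monitored}.

We use exact real arithmetic. One unit of work is charged for an arithmetic
operation, a power, a comparison, a uniform or normal random number, and a point
value of the covariance of $X$ or of a derivative of $V$. Evaluating $f$ at a
piecewise polynomial path costs the number of coefficients of the path. Nothing
is precomputed for free, and no fast sampler for $X$ is assumed.

Our first result concerns the class of signals in \cite[Theorem 2]{BFRS16}. A
version without stationarity is given in Theorem \ref{thm:unbiased}.

\begin{theorem}[Unbiased estimation]\label{thm:main1}
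Let $X$ be a continuous centered Gaussian process with independent components.
Suppose that each component has stationary increments, and that its variance
function $\sigma^2(t)=E|X^i_t-X^i_0|^2$ is concave and $\cO(t^{1/\rho})$, where
$\rho\in[1,2)$. There are an integer $m=m(\rho)$ and an algorithm with finite
expected work which, for $f\in C_b^m(\cH)$, returns a random variable
$\widehat P$ with
\[
E\widehat P=Ef(Y),\qquad |\widehat P|_{L^\lambda}\le C_\lambda|f|_m
\quad\text{for all }\lambda<\infty .
\]
In particular, an MSE $\eps^2$ is achieved with expected work $\cO(\eps^{-2})$.
The exponent $2$ cannot be lowered.
\end{theorem}

Concavity of $\sigma^2$ allows us to locate the correlations of a given increment
by bisection. The second result shows what happens when no such information is
available. For an interval $I=[s,t]$ we write $X_I=X_{s,t}=X_t-X_s$.

\begin{theorem}[General covariances]\label{thm:main2}
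Fix $\rho\in[1,2)$ and $K>0$. Consider all continuous centered Gaussian processes
with independent components such that
\begin{equation}\label{eq:rows}
\sum_{J\text{ cell of }D}|EX^i_IX^i_J|\le K|I|^{1/\rho}
\end{equation}
for all $i$, all intervals $I$ and all dissections $D$ of $[0,1]$. Let
$f\in C^m_b(\cH)$, $m=m(\rho)$, be discretely monitored. Uniformly over these
processes, an MSE $\eps^2$ is achieved with expected work
\[
\cO(\eps^{-2})\ \text{ if }\rho<\tfrac43,\qquad
\cO(\eps^{-2}|\log\eps|^2)\ \text{ if }\rho=\tfrac43,\qquad
\cO(\eps^{-\rho/(2-\rho)})\ \text{ if }\rho>\tfrac43 .
\]
For $\rho>4/3$ there are an equation and a payoff for which no algorithm based on
point values of the covariance does better, up to a constant factor.
\end{theorem}

Table \ref{tab} compares the exponents for fBm. Some smoothness of $f$ has to be
assumed. For Lipschitz functionals of fBm itself, the lower bounds of
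\cite{CDMR09} give the exponent $1/H$ in the cost model of that paper. For
irregular payoffs of a vector with smooth density we obtain every exponent above
$2$ in Corollary \ref{cor:irregular}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
&$1/4<H<1/2$&$H=2/5$&$H=1/3$&$H=3/10$\\ \hline
Multilevel bound of \cite{BFRS16}&$2/(4H-1)$&$10/3$&$6$&$10$\\
The same, given weak rate $4H-1$&$4H/(4H-1)$&$8/3$&$4$&$6$\\
Theorem \ref{thm:main1}&$2$&$2$&$2$&$2$\\ \hline
\end{tabular}
\smallskip
\caption{Exponents $\theta$ in the work $\eps^{-\theta}$. Arbitrarily small
losses in the first two rows are ignored.}\label{tab}
\end{table}

Let us explain the algorithm. We refine a dyadic grid one point at a time. Adding
the $n$-th point inserts a small triangular loop into the piecewise linear
driver. By Gaussian integration by parts, the mean effect of this loop is a
weight of size $n^{-1-\kappa}$, $\kappa=1/\rho-1/2$, times the expectation of a
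new functional, up to a negligible remainder. The weights are summable, so we can
select a single index $n_1$ at random. The new functional still lives on a grid
with $n_1$ points, and simulating it would be too expensive. However, it differs
from the old one only by a bounded number of derivatives taken at marked times,
and the same step can be applied to it. We obtain indices $n_1>n_2>\dots>n_k$,
and only the \emph{last and coarsest} grid has to be simulated, together with the
marked cells. The probability that $n_k\ge N$ is at most $N^{-k\kappa}$. However
small $\kappa$ is, a fixed number of rounds makes the expected work finite.

Several ideas come from earlier work. Removing bias by a random index is due to
McLeish \cite{McL11} and Rhee and Glynn \cite{RG15}. For Markov semigroups,
iterated error expansions with random times appear in the parametrix method of
Bally and Kohatsu-Higa \cite{BK15} and in the random grids of Alfonsi and Bally
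\cite{AB21}. Integration by parts is used to bound weak errors in \cite{CKL06}
and, for fBm, in \cite{LLT23}. Our moment bounds rest on \cite{CLL13}, in the
form used in \cite{BFRS16}. The new element is a class of marked functionals
which is closed under the error expansion. It takes the place of the semigroup.

The results concern the order of the complexity. Our $m$ grows like
$1/(2-\rho)$, the constants have not been optimized, and we report no numerical
experiments.

\section{Rough path estimates for marked equations}\label{sec:det}

This section is deterministic, apart from an auxiliary randomization in Lemma
\ref{lem:eval}. The facts we quote from rough path theory are collected in the
appendix. We fix
\[
\kappa=\frac1\rho-\frac12\in\Big(0,\frac12\Big],\qquad
k_*=\lceil6/\kappa\rceil+1,\qquad Q=40k_*,\qquad m=Q+1,
\]
and assume $|f|_m\le1$. This is no restriction, as all our estimators are linear
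in $f$. Constants $C$ may depend on $d,e,r,\rho,K,V$ and on the order of a
moment.

Paths carry time as their zeroth coordinate, $x^0_t=t$. For $a\in\R^{1+d}$ let
$a\cdot V=\sum_{i=0}^da^iV_i$, with time-one flow $e^{a\cdot V}$. For a word
$w=w_1\dots w_k$ in the letters $0,\dots,d$, let $V_w$ be the differential
operator $V_{w_1}\cdots V_{w_k}$. For a piecewise linear path $x$ we put
\[
W(x)=\exp\big(1+N_\alpha(x)+|x|_\infty\big),
\]
where $N_\alpha$ is the Cass--Litterer--Lyons functional from the appendix.

\subsection{Bounds for marked functionals}

\begin{definition}
A \emph{mark} consists of a time $\tau\in[0,1)$ and one of the following:
\begin{itemize}
\item[(i)] a letter $i\in\{0,\dots,d\}$;
\item[(ii)] a pair $(w,c)$, where $w$ is a word with $1\le|w|\le19$ and $c$ is a
scalar function with $|c|_{L^2(\nu)}\le1$, which is a polynomial of degree at
most $19$ on each of two intervals and zero elsewhere.
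\end{itemize}
Let $\sigma$ be a list of $q\le Q$ marks with times $\tau_1\le\dots\le\tau_q$, let
$z\in\R^q$, and let $x$ be piecewise linear. Solve $dy=V(y)\,dx$ from $y_0$, and
process the marks in the order of the list when their times are reached. If the
$j$-th mark is a letter $i$, the current state $y$ jumps to $e^{z_jV_i}(y)$. If
it is a pair $(w,c)$, the state is unchanged and the element
$z_j\,c(\cdot)\,V_w\id(y)$ of $\cH$ is recorded. We take the left-continuous
version of the solution and set
\[
G_\sigma(x;z)=f\big(y_\cdot+\text{sum of the recorded elements}\big),\qquad
F_\sigma(x)=\partial_{z_1}\cdots\partial_{z_q}G_\sigma(x;0).
\]
\end{definition}

For the empty list, $F_\emptyset(x)$ is the payoff of the solution driven by $x$.
We write $\sigma+\sigma'$ for two lists merged in time order. Ties between the
two lists will occur only on null sets.

\begin{lemma}\label{lem:bounds}
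The flow of $dy=V(y)\,dx$ between any two times has derivatives of orders
$1,\dots,m$ bounded by $W(x)^C$. The derivatives of $G_\sigma(x;\cdot)$ of orders
$0,\dots,m$ are bounded by $W(x)^C$ on $[-1,1]^q$. If $q<Q$, $1\le i\le d$, and
$g$ is a scalar piecewise linear path, then
\begin{equation}\label{eq:derivative}
\frac{d}{d\theta}F_\sigma(x+\theta g\,\mathbf e_i)\Big|_{\theta=0}
=\int_0^1F_{\sigma+(\tau,i)}(x)\,dg_\tau ,
\end{equation}
where $\mathbf e_i$ is the $i$-th coordinate vector.
\end{lemma}

\begin{proof}
Cut $[0,1]$ at the times which define $N_\alpha(x)$. By (A3), the flow over any
subinterval of a piece has derivatives of orders $1,\dots,m$ bounded by $C$.
Precomposing a function with such a flow multiplies the maximum of its
derivatives of these orders by at most a constant. There are $N_\alpha(x)+1$
pieces, which proves the first claim. Each value of $y$ is obtained by composing
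at most $Q+1$ flows and $Q$ jumps, so the second claim follows from the chain
rule.

Now fix $z$. By variation of constants, the $\theta$-derivative of any value of
$y$ is the integral against $dg_\tau$ of its derivative with respect to an
additional jump along $V_i$ at time $\tau$. The same is then true for the
recorded elements, and hence for $G_\sigma$. Differentiation in $z$ gives
\eqref{eq:derivative}.
\end{proof}

\subsection{The effect of one grid point}

Let $s<u<t$ and $h=t-s$. Let $x,x'$ be piecewise linear paths which agree outside
$(s,t)$. Suppose that $x$ is linear on $[s,t]$ and that $x'$ is linear on $[s,u]$
and $[u,t]$. Put $a=x'_{s,u}$, $b=x'_{u,t}$ and $\zeta=(a,b)$.

\begin{lemma}\label{lem:loop}
Assume that $(s,t)$ contains no date, and that $\sigma$ has at most $Q-20$ marks,
none of them in $[s,t)$. Then
\begin{equation}\label{eq:loop}
F_\sigma(x')=F_\sigma(x)+\sum_{j=1}^{j_0}\pi_j(\zeta)F_{\sigma+\sigma_j}(x)+\Rem,
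\qquad|\Rem|\le W(x)^Ce^{C|\zeta|}|\zeta|^{20}.
\end{equation}
Here $j_0\le C$, each $\sigma_j$ is a list of at most $19$ marks at time $s$, and
each $\pi_j$ is a monomial of degree at most $19$ of one of three kinds:
\begin{itemize}
\item[(a)] it has degree at least $3$ and a coefficient bounded by $C$;
\item[(b)] it equals $\pm\frac12a^ib^{i'}$ with $i\ne i'$;
\item[(c)] it has degree at least $1$ and a coefficient bounded by $Ch^{1/2}$.
\end{itemize}
The $\pi_j$ and $\sigma_j$ can be computed from $s,u,t$ with bounded work. If $f$
is discretely monitored, the terms of kind \textup{(c)} vanish.
\end{lemma}

\begin{proof}
For the moment let $\zeta$ be a free parameter. The triangular loop with sides
$a$, $b$, $-a-b$ has flow and signature
\[
L_\zeta=e^{-(a+b)\cdot V}\circ e^{b\cdot V}\circ e^{a\cdot V},\qquad
S(\zeta)=\exp(a)\otimes\exp(b)\otimes\exp(-a-b).
\]
The coordinate $S^w$ is a homogeneous polynomial of degree $|w|$, and
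\begin{equation}\label{eq:area}
S^i=0,\qquad S^{ii'}=\tfrac12\big(a^ib^{i'}-a^{i'}b^i\big).
\end{equation}
For a smooth function $g$, the Taylor series of $g(L_\zeta(y))$ in $\zeta$ is
$\sum_wS^w(\zeta)V_wg(y)$.

We compare two solutions on $[s,t]$, both started at $y$. The first is driven
linearly by $a$ on $[s,u]$ and by $b$ on $[u,t]$. The second jumps to
$L_\zeta(y)$ and is then driven linearly by $a+b$. They agree at time $t$. Let
$\chi_v(y;\zeta)$ be the first minus the second at time $v\in(s,t)$, and put
$\chi_v=0$ for other $v$. The Taylor polynomial of $\chi_v$ of degree $19$ in
$\zeta$ has the form
\[
\sum_{1\le|w|\le19}\ \sum_{|\beta|=|w|}\zeta^\beta\,c_{w,\beta}(v)\,V_w\id(y).
\]
Here $\sum_\beta\zeta^\beta c_{w,\beta}(v)$ is the difference of the
$w$-coordinates of the signatures of the two drivers up to time $v$. Thus the
$c_{w,\beta}$ are bounded by a constant $C_0$, and they are polynomials of degree
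at most $19$ on $(s,u]$ and on $(u,t)$. Since $\nu((s,t))=h$, the pairs
$\big(w,c_{w,\beta}/(C_0h^{1/2})\big)$ define marks of type (ii). We give them the
parameters $z_{w,\beta}(\zeta)=C_0h^{1/2}\zeta^\beta$.

Define $\Psi(\zeta)$ like $F_\sigma(x)$, except that at time $s$ we also record
$\chi(y_s;\zeta)$ and then jump to $L_\zeta(y_s)$. When $\zeta$ is the pair of
increments of $x'$, the argument of $f$ is exactly the one produced by $x'$.
Hence $\Psi(\zeta)=F_\sigma(x')$ for this value of $\zeta$. The derivatives of
$L_\zeta(y)$ and $\chi_v(y;\zeta)$ in $(y,\zeta)$ of orders $1,\dots,m$ are
bounded by $Ce^{C|\zeta|}$. By Lemma \ref{lem:bounds} and the chain rule, the
derivatives of $\Psi$ of order $20$ are bounded by $W(x)^Ce^{C|\zeta|}$. We let
\eqref{eq:loop} be Taylor's formula for $\Psi$ at $0$.

It remains to identify the Taylor polynomial. It is unchanged if we replace
$\chi$ by its own Taylor polynomial. Repeated differentiation in the parameter of
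a mark of type (ii) is the same as repeating the mark. The operator $V_w$ is
produced by the marks $w_1,\dots,w_{|w|}$ of type (i), in this order. So the
polynomial is the part of degree at most $19$ of the formal sum
\[
\sum_{\gamma}\sum_w\frac{z(\zeta)^\gamma}{\gamma!}\,S^w(\zeta)\,
F_{\sigma+(s;\gamma,w)}(x).
\]
Here $\gamma$ is a multi-index for the parameters $z_{w,\beta}$, and the list
$(s;\gamma,w)$ consists of the corresponding marks with multiplicities $\gamma$,
followed by the letters of $w$. The number $|\gamma|+|w|$ of new marks is at most
the degree of the term. The term with $\gamma=0$ and $w$ empty is $F_\sigma(x)$.
By \eqref{eq:area}, the other terms with $\gamma=0$ split into monomials of kinds
(a) and (b). Those with $\gamma\neq0$ give kind (c). They vanish for discretely
monitored $f$, because every $c_{w,\beta}$ is zero at the dates.
\end{proof}

\subsection{Evaluation by simplified Euler schemes}

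Flows of ordinary differential equations are not available exactly. This causes
no bias.

\begin{lemma}\label{lem:eval}
Let $n\ge1$ and let $x$ have $\cO(n)$ linear pieces. With expected work
$\cO(n^2)$ one can generate a random variable $\widehat F_\sigma(x)$ with mean
$F_\sigma(x)$ and
\[
|\widehat F_\sigma(x)-F_\sigma(x)|\le W(x)^Cn^{-5}.
\]
\end{lemma}

\begin{proof}
Let $k\ge n$, $z\in[0,1]^q$ and $M=5Q+6$. Cut the pieces of $x$ at the marks, and
divide each piece and each jump into $k$ equal steps. On a step with increment
$a$ we use
\[
y\longmapsto y+\sum_{l=1}^M\frac{\theta^l}{l!}(a\cdot V)^l\id(y),\qquad
0\le\theta\le1 .
\]
The local error is at most $C|a|^{M+1}\le W(x)^Ck^{-M-1}$. There are $\cO(nk)$
steps, and the exact evolution between any two of them has Lipschitz constant at
most $W(x)^C$. Telescoping gives a piecewise polynomial approximation of $y$ with
uniform error $W(x)^Ck^{1-M}$, and the same bound in $\cH$ for the recorded
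elements. We thus obtain $G_\sigma(x;z)$ to within $W(x)^Ck^{1-M}$, with work
$\cO(nk)$.

Replace each of the $q$ derivatives in $F_\sigma$ by a forward difference with
step $k^{-5}$. Since $q+1\le m$, the resulting number differs from $F_\sigma(x)$
by at most
\[
W(x)^C\big(k^{-5}+k^{5Q}k^{1-M}\big)=2W(x)^Ck^{-5}.
\]
Call this number $F^{[j]}$ when $k=2^jn$. Draw $j\ge0$ with probability
$3\cdot4^{-j-1}$ and return
\[
F^{[0]}+\tfrac13\,4^{j+1}\big(F^{[j+1]}-F^{[j]}\big).
\]
The mean telescopes to $F_\sigma(x)$. The error bound holds because
$4^j2^{-5j}\le1$, and the expected work is at most $C\sum_j4^{-j}2^jn^2$.
\end{proof}

\section{A probabilistic error expansion for RDEs}\label{sec:prob}

Only increments of $X$ matter, so we take $X_0=0$. The following condition is
assumed from now on.

\begin{condition}\label{cond:rows}
$X$ is a continuous centered Gaussian process with independent components which
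satisfies \eqref{eq:rows} for some $\rho\in[1,2)$ and $K>0$.
\end{condition}

It says that $v\mapsto EX_I^iX^i_v$ has total variation at most $K|I|^{1/\rho}$.
In particular $E|X_I^i|^2\le K|I|^{1/\rho}$. Summing $\rho$-th powers over the
cells $I$ of a second dissection shows that it implies the H\"older dominated
mixed $(1,\rho)$-variation of \cite[Condition 10]{BFRS16}. The next condition is
used only to bound the work.

\begin{condition}\label{cond:major}
For each $i$ there is a function $\Lambda^i(I,J)$ of two non-overlapping
intervals, additive in $J$ and computable with bounded work, such that
\[
|EX^i_IX^i_J|\le\Lambda^i(I,J)\le K|I|^{1/\rho}.
\]
\end{condition}

If non-overlapping increments have correlations of one sign, this follows from
Condition \ref{cond:rows} with $\Lambda^i(I,J)=|EX^i_IX^i_J|$. For $\rho>1$ it
also holds whenever the covariances are dominated by a multiple of
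$\int_I\int_J|v-v'|^{1/\rho-2}\,dv\,dv'$. For fBm with $H\geq1/2$ the function
$v\mapsto EX^i_IX^i_v$ is nondecreasing, and both conditions hold with $\rho=1$.

\begin{lemma}\label{lem:concave}
A process as in Theorem \ref{thm:main1} with $\rho\in(1,2)$ satisfies Conditions
\ref{cond:rows} and \ref{cond:major}.
\end{lemma}

\begin{proof}
Consider one component. A second difference of $\sigma^2$ with step $h$ is twice
the covariance of two increments of length $h$, so it is $\cO(h^{1/\rho})$. As
$1/\rho<1$, the usual comparison of the first differences with steps
$h,2h,4h,\dots$ shows that $\sigma^2$ is $1/\rho$-H\"older on $[0,1]$. For
$I=[s,t]$,
\[
EX_IX_v=\text{const}+\tfrac12\big(\sigma^2(|v-s|)-\sigma^2(|v-t|)\big).
\]
This function of $v$ has oscillation $\cO(|I|^{1/\rho})$. By concavity it is
nonincreasing on $[0,s]$ and on $[t,1]$. On $I$ it is, up to the constant, a
difference of two concave functions of size $\cO(|I|^{1/\rho})$. This bounds its
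total variation, and we may take $\Lambda(I,J)=-EX_IX_J$.
\end{proof}

Let $X^D$ be the piecewise linear interpolation of $X$ on a dissection $D$. It
satisfies Condition \ref{cond:rows} with constant $3K$. Indeed, interpolation
does not increase total variation, $X^D_I$ is the sum of an increment of $X$ over
a subinterval of $I$ and at most two terms $\theta X_J$ with
$\theta=|I\cap J|/|J|$, and $\theta|J|^{1/\rho}\le|I|^{1/\rho}$. By (A2) and the
Gaussian tails of $|X|_\infty$,
\begin{equation}\label{eq:moments}
\sup_DE\,W(X^D)^\lambda\le C\qquad\text{for every }\lambda<\infty.
\end{equation}

\subsection{An identity for one refinement}

We enumerate the dyadic points of $(0,1)$ level by level:
\[
u_n=(2j+1)2^{-l-1}\quad\text{for }n=2^l+j,\ 0\le j<2^l,\qquad
D_n=\{0,1,u_1,\dots,u_n\}.
\]
The grid $D_{n-1}$ contains all multiples of $2^{-l}$ in $[0,1]$, so its mesh is
at most $2/n$.

\begin{definition}
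A \emph{state of depth} $j\le k_*$ is a triple $(n,P,\sigma)$ with the following
properties. The index $n$ is a nonnegative integer. The set $P\subset[0,1]$ of
\emph{protected points} contains the dates and has at most $r+40j$ elements. The
list $\sigma$ has at most $40j$ marks, and each of them lies in a cell $[v,v')$ of
$D_n\cup P$ with $v,v'\in P$. The value of the state is
\[
\Theta(n,P,\sigma)=EF_\sigma\big(X^{D_n\cup P}\big).
\]
\end{definition}

Lowering $n$ gives a state of the same depth, since a cell with protected
endpoints remains a cell. A state is described by a bounded number of reals. The
grid $D_n$ is not stored.

\begin{theorem}\label{thm:step}
Let $(n,P,\sigma)$ be a state of depth $j<k_*$ with $n\ge1$. One can generate a
random weight $\vartheta$, a random state $(n-1,P',\sigma')$ of depth $j+1$, and a
random variable $\widehat R$ such that
\begin{equation}\label{eq:step}
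\Theta(n,P,\sigma)-\Theta(n-1,P,\sigma)
=E\big[\vartheta\,\Theta(n-1,P',\sigma')\big]+E\widehat R,
\end{equation}
\[
|\vartheta|\le Cn^{-1-\kappa},\qquad|\widehat R|_{L^\lambda}\le Cn^{-5}
\quad(\lambda<\infty).
\]
For discretely monitored $f$ one can achieve $|\vartheta|\le Cn^{-1-2\kappa}$. The
expected work for $\widehat R$ is $\cO(n^3)$. The work for
$(\vartheta,P',\sigma')$ is $\cO(n)$, and it is $\cO(\log(n+1))$ under Condition
\ref{cond:major}.
\end{theorem}

If $u_n\in P$, the two grids coincide and we take $\vartheta=\widehat R=0$. So
assume that $u=u_n\notin P$. Put $D=D_{n-1}\cup P$, let $[s,t]$ be the cell of $D$
containing $u$, and let $h=t-s\le\min(1,2/n)$. For $I\in\{[s,u],[u,t]\}$ and
$1\le i\le d$, let $\mu^i_I$ be the signed measure with constant density on each
cell $J$ of $D$ and
\[
\mu_I^i(J)=EX_I^iX^i_J .
\]
We need two lemmata before proving the theorem.

\begin{lemma}\label{lem:ibp}
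Let $\xi_l=X^{i_l}_{I_l}$ for $l=1,\dots,k$, where $1\le i_l\le d$ and
$I_l\in\{[s,u],[u,t]\}$. If $\tilde\sigma$ has at most $Q-k$ marks, then
\[
E\Big[\prod_{l=1}^k\xi_l\;F_{\tilde\sigma}(X^D)\Big]
=\sum_{A\subset\{1,\dots,k\}}E\Big[\prod_{l\notin A}\xi_l\Big]
\int_{[0,1]^A}EF_{\tilde\sigma+((\tau_l,i_l))_{l\in A}}(X^D)
\prod_{l\in A}\mu_{I_l}^{i_l}(d\tau_l).
\]
\end{lemma}

\begin{proof}
The path $g_l(v)=\Cov(\xi_l,X_v^D)$ equals
$\mu^{i_l}_{I_l}([0,v])\,\mathbf e_{i_l}$. The finite-dimensional
Cameron--Martin formula gives
\[
E\big[e^{\sum_l\theta_l\xi_l}F_{\tilde\sigma}(X^D)\big]
=E\big[e^{\sum_l\theta_l\xi_l}\big]\;
EF_{\tilde\sigma}\Big(X^D+\sum_l\theta_lg_l\Big).
\]
Differentiate once in each $\theta_l$ at $0$ and use \eqref{eq:derivative}. This
may be done under the expectations. Indeed
$N_\alpha(x)\le C|x|_{1\text{-var}}$, so on a fixed grid the bounds of Lemma
\ref{lem:bounds} grow at most exponentially in the increments.
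\end{proof}

\begin{lemma}\label{lem:sample}
One can generate a time $\tau$, the cell of $D$ containing it, and a weight
$\eta$ with $|\eta|\le3Kh^{1/\rho}$, such that $E[\eta\,g(\tau)]=\int g\,d\mu_I^i$
for all bounded measurable $g$. The work is $\cO(n)$, and it is $\cO(\log(n+1))$
under Condition \ref{cond:major}.
\end{lemma}

\begin{proof}
Let $\bar\mu(J)\ge|\mu^i_I(J)|$ be masses on the cells of $D$, with total
$\bar\mu_{\rm tot}$. Select $J$ with probability $\bar\mu(J)/\bar\mu_{\rm tot}$,
draw $\tau$ uniformly in $J$, and put
$\eta=\bar\mu_{\rm tot}\,\mu_I^i(J)/\bar\mu(J)$. If $\bar\mu_{\rm tot}=0$, take
any cell and $\eta=0$. In general we take $\bar\mu(J)=|\mu_I^i(J)|$ and list all
cells. Then $\bar\mu_{\rm tot}\le Kh^{1/\rho}$ by \eqref{eq:rows}.

Under Condition \ref{cond:major} we keep this choice for $J=[s,t]$ and take
$\bar\mu(J)=\Lambda^i(I,J)$ for the other cells. Then
$\bar\mu_{\rm tot}\le3Kh^{1/\rho}$. The mass of any interval with endpoints in $D$
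is found with bounded work, by cutting it at $s$ and $t$ and using additivity.
Let $2^l\le n<2^{l+1}$. Starting from $[0,1]$, we choose $l$ times one half of the
current interval, with probability proportional to its mass. All endpoints lie in
$D$. The final interval contains at most $|P|+2$ cells, and we choose among them
directly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Since $u$ is not protected, the cells $[s,u)$ and $[u,t)$ contain no mark. There
is no date in $(s,t)$, because the dates lie in $D$. So Lemma \ref{lem:loop}
applies to $x=X^D$ and $x'=X^{D\cup\{u\}}$, and the left side of \eqref{eq:step}
equals
\begin{equation}\label{eq:mean}
\sum_{j'=1}^{j_0}E\big[\pi_{j'}(\zeta)F_{\sigma+\sigma_{j'}}(X^D)\big]+E\,\Rem .
\end{equation}

\emph{The remainder.} Every moment norm of $\zeta$ is $\cO(h^{1/(2\rho)})$, and
$20/(2\rho)>5$. By \eqref{eq:moments} and H\"older's inequality,
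$|\Rem|_{L^\lambda}\le Cn^{-5}$. Sample $X$ on $D\cup\{u\}$ by a Cholesky
factorization, with work $\cO(n^3)$. Solve \eqref{eq:loop} for $\Rem$ and replace
each marked functional by its estimator from Lemma \ref{lem:eval}. The result
$\widehat R$ has mean $E\,\Rem$ and satisfies the stated bounds.

\emph{The size of the main terms.} Apply Lemma \ref{lem:ibp} to the Gaussian
factors of each $\pi_{j'}$. This writes the sum in \eqref{eq:mean} as a bounded
number of terms, indexed by $(j',A)$. By Wick's formula, a term vanishes unless
the Gaussian factors outside $A$ can be split into pairs with equal letters. The
following \emph{units} each contribute a factor $\cO(h^{1/\rho})$:
\begin{itemize}
\item a time increment $a^0$ or $b^0$, since $h\le h^{1/\rho}$;
\item a factor in $A$, through the weight in Lemma \ref{lem:sample};
\item a pair of Gaussian factors outside $A$, through its covariance.
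\end{itemize}
A unit uses at most two factors. Hence a monomial of kind (a) gives at least two
units. So does a monomial of kind (b), whose two factors have different letters
and cannot be paired. These terms have size $\cO(h^{2/\rho})=\cO(h^{1+2\kappa})$.
A monomial of kind (c) gives at least one unit, and so has size
$\cO(h^{1/2+1/\rho})=\cO(h^{1+\kappa})$. For discretely monitored $f$ we omit
kind (c).

\emph{Sampling the main terms.} Choose $(j',A)$ uniformly. For $l\in A$, draw
$(\eta_l,\tau_l)$ independently by Lemma \ref{lem:sample}. Let $\vartheta$ be the
product of the number of choices of $(j',A)$, the coefficient and the time
increments in $\pi_{j'}$, the moment $E\prod_{l\notin A}\xi_l$, and
$\prod_{l\in A}\eta_l$. It obeys the bounds just found. Put
\[
\sigma'=\sigma+\sigma_{j'}+((\tau_l,i_l))_{l\in A}.
\]
Let $P'$ consist of $P$, the points $s,t$, and the endpoints of the cells
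containing the $\tau_l$. We have added at most $38$ marks and $40$ protected
points. All new protected points lie in $D$, so $D_{n-1}\cup P'=D$. Thus
$(n-1,P',\sigma')$ is a state of depth $j+1$ with value $EF_{\sigma'}(X^D)$,
where the expectation is over $X$ only. This proves \eqref{eq:step}. Apart from at
most $19$ uses of Lemma \ref{lem:sample}, the work consists of locating $s,u,t$,
which costs $\cO(\log(n+1))$, and a bounded number of operations.
\end{proof}

\section{Unbiased and multilevel simulation of RDEs}

\subsection{The recursive estimator}

Let
\[
p_n=n^{-\kappa}-(n+1)^{-\kappa}\asymp n^{-1-\kappa},\qquad n\ge1 .
\]
This is the law of $\hat n=\lfloor U^{-1/\kappa}\rfloor$ with $U$ uniform on
$(0,1)$. It can be sampled with finite expected work, since $E\log\hat n<\infty$.

For $0\le k\le k_*$ we define an estimator $\cE_k$ on the states of depth
$k_*-k$. Every call uses fresh random numbers. The estimator $\cE_0(N,P,\sigma)$
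samples $X$ on $D_N\cup P$ by a Cholesky factorization and returns
$\widehat F_\sigma(X^{D_N\cup P})$ from Lemma \ref{lem:eval}, with $n=N+1$. For
$k\ge1$ we set
\begin{align}
\Delta_k(n,P,\sigma)&=\vartheta\,\cE_{k-1}(n-1,P',\sigma')+B\,n^3\widehat R,
\label{eq:Delta}\\
\cE_k(N,P,\sigma)&=\cE_0(0,P,\sigma)
+\frac{\mathbf 1_{\{\hat n\le N\}}}{p_{\hat n}}\,\Delta_k(\hat n,P,\sigma).
\label{eq:Ek}
\end{align}
In \eqref{eq:Delta}, the objects $\vartheta,P',\sigma',\widehat R$ are those of
Theorem \ref{thm:step} for the state $(n,P,\sigma)$, and $B$ is an independent
Bernoulli variable with mean $n^{-3}$. We compute $\widehat R$ only if $B=1$, and
$\Delta_k$ in \eqref{eq:Ek} only if $\hat n\le N$.

\begin{lemma}\label{lem:rec}
Uniformly over the states of depth $k_*-k$, and for all $\lambda<\infty$,
\begin{align*}
E\,\cE_k(N,P,\sigma)&=\Theta(N,P,\sigma),&|\cE_k|_{L^\lambda}&\le C,\\
E\,\Delta_k(n,P,\sigma)&=\Theta(n,P,\sigma)-\Theta(n-1,P,\sigma),&
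|\Delta_k|_{L^\lambda}&\le Cn^{-1-\kappa}.
\end{align*}
For discretely monitored $f$, the last bound improves to $Cn^{-1-2\kappa}$. The
expected work for $\Delta_{k_*}(n,P,\sigma)$ is $\cO(n)$, and it is
$\cO(\log(n+1))$ under Condition \ref{cond:major}.
\end{lemma}

\begin{proof}
The claims on $\cE_0$ follow from Lemmas \ref{lem:bounds} and \ref{lem:eval} and
from \eqref{eq:moments}. Suppose that they hold for $\cE_{k-1}$. Conditioning on
$(\vartheta,P',\sigma')$ and using Theorem \ref{thm:step}, we obtain the mean and
the moments of $\Delta_k$. Note that $n^3n^{-5}\le n^{-1-2\kappa}$. The mean of
\eqref{eq:Ek} is then a telescoping sum, and
\[
|\cE_k|_{L^\lambda}\le C+\sup_{n\le N}p_n^{-1}|\Delta_k(n,P,\sigma)|_{L^\lambda}
\le C.
\]

Let $\mathcal C_k(N)$ be the supremum of the expected work for
$\cE_k(N,\cdot,\cdot)$. Put $g(n)=\log(n+1)$ under Condition \ref{cond:major}, and
$g(n)=n$ otherwise. The second term in \eqref{eq:Delta} has bounded expected
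work. Therefore $\Delta_k(n,\cdot,\cdot)$ has expected work at most
$Cg(n)+\mathcal C_{k-1}(n-1)$, and
\[
\mathcal C_0(N)\le C(N+1)^3,\qquad
\mathcal C_k(N)\le C+C\sum_{n=1}^Nn^{-1-\kappa}
\big(g(n)+\mathcal C_{k-1}(n-1)\big).
\]
For $\gamma\ge0$ we have
$\sum_{n\le N}n^{-1-\kappa+\gamma}\le C(N+1)^{(\gamma-\kappa/2)^+}$. Under
Condition \ref{cond:major}, induction gives
\[
\mathcal C_k(N)\le C(N+1)^{(3-k\kappa/2)^+}.
\]
Without that condition it gives the same bound with exponent
$\max(3-k\kappa/2,1)$. Since $(k_*-1)\kappa/2\ge3$, we conclude that
$\mathcal C_{k_*-1}(n-1)\le Cg(n)$ in both cases.
\end{proof}

\subsection{Complexity estimates}

Let $P_0$ be the set of dates. We abbreviate
$\Theta(n)=\Theta(n,P_0,\emptyset)$, $\Delta(n)=\Delta_{k_*}(n,P_0,\emptyset)$ and
$\cE=\cE_0(0,P_0,\emptyset)$. Since $f$ is bounded and continuous, (A1) gives
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\Theta(n)=Ef(Y).
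\end{equation}

\begin{theorem}\label{thm:unbiased}
Assume Conditions \ref{cond:rows} and \ref{cond:major}, and let
$f\in C_b^m(\cH)$. Then
\[
\widehat P=\cE+\Delta(\hat n)/p_{\hat n}
\]
has mean $Ef(Y)$, satisfies $|\widehat P|_{L^\lambda}\le C_\lambda|f|_m$ for all
$\lambda<\infty$, and has finite expected work.
\end{theorem}

\begin{proof}
The moment bound follows as for $\cE_k$. The mean is
$\Theta(0)+\sum_{n\ge1}(\Theta(n)-\Theta(n-1))$, which equals $Ef(Y)$ by
\eqref{eq:limit}. The expected work is at most
$C+C\sum_np_n\log(n+1)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
The hypothesis remains true if $\rho$ is increased, so we may assume $\rho>1$.
Apply Lemma \ref{lem:concave} and Theorem \ref{thm:unbiased}, and average
$\cO(\eps^{-2})$ independent copies of $\widehat P$. The optimality of the
exponent is Theorem \ref{thm:lower1} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
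For $l\ge0$ let $Z_l=2^l\Delta(n)$, with $n$ uniform in
$\{2^l,\dots,2^{l+1}-1\}$. By Lemma \ref{lem:rec},
\[
EZ_l=\Theta(2^{l+1}-1)-\Theta(2^l-1),\qquad|Z_l|_{L^2}\le C2^{-2\kappa l},
\]
and $Z_l$ has expected work $\cO(2^l)$. Together with \eqref{eq:limit}, this shows
that $\cE+\sum_{l\le L}Z_l$ has bias $\cO(2^{-2\kappa L})$. Choose $L$ with
$2^L\asymp\eps^{-1/(2\kappa)}$ so that the bias is at most $\eps/2$. Following
\cite{G08}, we average $\lceil C\eps^{-2}\rceil$ copies of $\cE$ and
\[
N_l=\big\lceil C\eps^{-2}\,\Sigma\,2^{-l(1+4\kappa)/2}\big\rceil,\qquad
\Sigma=\sum_{j=0}^L2^{j(1-4\kappa)/2},
\]
copies of $Z_l$, all independent. For large $C$, the variance of the sum of the
averages is at most $\eps^2/2$. The expected work is
$\cO(\eps^{-2}\Sigma^2+2^L)$. Now $\kappa>1/4$ means $\rho<4/3$, and
$1/(2\kappa)=\rho/(2-\rho)$. The cases $\kappa>1/4$, $\kappa=1/4$ and $\kappa<1/4$
give the three bounds. All constants depend on $X$ only through $d$, $\rho$ and
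$K$. The lower bound is Theorem \ref{thm:lower2} below.
\end{proof}

\subsection{Irregular payoffs}

Smoothness of the payoff can be traded for smoothness of the law.

\begin{corollary}\label{cor:irregular}
Assume Conditions \ref{cond:rows} and \ref{cond:major}, and suppose that
$\bar Y=(Y_{T_1},\dots,Y_{T_r})$ has a density in the Schwartz space. Let
$\varphi\colon\R^{er}\to\R$ be measurable with polynomial growth. For every
$\delta>0$, the expectation $E\varphi(\bar Y)$ can be computed with MSE $\eps^2$
and expected work $\cO(\eps^{-2-\delta})$.
\end{corollary}

The assumption on the density holds if $\bar Y$ is smooth and nondegenerate in
the sense of Malliavin. For $r=1$ and H\"ormander's condition, see \cite{CHLT15}.

\begin{proof}
Let $\pi$ be the density and $|\varphi(y)|\le C(1+|y|)^k$. Fix an integer $M$ and
put $b=\eps^{1/M}$. Let $\psi\in C^m(\R^{er})$ be a compactly supported piecewise
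polynomial with integral $1$ and vanishing moments of orders $1,\dots,M-1$. Put
$\psi_b=b^{-er}\psi(\cdot/b)$. By Taylor's formula and the decay of $\pi$ and its
derivatives,
\[
\Big|E\varphi(\bar Y)-\int_{[-1/b,1/b]^{er}}\varphi(y)\,E\psi_b(y-\bar Y)\,dy\Big|
\le C_Mb^M=C_M\eps .
\]
Draw $y$ uniformly from the cube, apply Theorem \ref{thm:unbiased} to the payoff
$\psi_b(y-\cdot)$, and multiply by $(2/b)^{er}\varphi(y)$. This estimates the
integral without bias, with bounded expected work and with variance at most
$C_Mb^{-2(2er+k+m)}$. Choose $M\ge2(2er+k+m)/\delta$, average independent copies,
and rescale $\eps$ by a constant.
\end{proof}

\section{Lower bounds}

Algorithms in this section may be randomized and adaptive.

\subsection{The exponent two}

\begin{theorem}\label{thm:lower1}
Let $Y=X$ be a scalar fBm, let $m\ge1$ be arbitrary, and let $\theta<2$. No
algorithm attains an MSE $\eps^2$ for all $f$ with $|f|_m\le1$ using an expected
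number $\cO(\eps^{-\theta})$ of evaluations of $f$.
\end{theorem}

\begin{proof}
We reduce to Bakhvalov's bound, see \cite[Section 2.2]{Nov88}. It states that
integration over $[0,1]^k$ with MSE $\eps^2$, for all functions $g$ supported in
the cube with $C^m$-norm at most $1$, needs at least $c\,\eps^{-2k/(k+2m)}$
evaluations on average. Let $\phi_1,\dots,\phi_k\in\cH$ be orthonormal
eigenvectors of the covariance of $X$ with positive eigenvalues, and let $\pi$ be
the Gaussian density of $(\langle X,\phi_j\rangle)_{j\le k}$. The functional
\[
f(y)=(g/\pi)\big(\langle y,\phi_1\rangle,\dots,\langle y,\phi_k\rangle\big)
\]
satisfies $|f|_m\le C_k$ and $Ef(X)=\int g$. One evaluation of $f$ needs one
evaluation of $g$. It remains to choose $k$ with $2k/(k+2m)>\theta$.
\end{proof}

\subsection{Hidden correlations}

The next result shows that Condition \ref{cond:major} cannot be dropped from
Theorem \ref{thm:unbiased} when $\rho>4/3$. Consider
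\begin{equation}\label{eq:example}
dY^1=dX^1,\qquad dY^2=\sin(Y^1)\,dX^2,\qquad Y_0=0,\qquad f(Y)=\cos Y^2_1 .
\end{equation}

\begin{theorem}\label{thm:lower2}
Fix $\rho\in[1,2)$ and $K>0$. There is $c>0$ such that the following holds for
small $\eps$. Suppose that an algorithm accesses $X$ only through point values of
its covariance, and computes $Ef(Y)$ in \eqref{eq:example} with MSE at most
$\eps^2$ for every $X$ satisfying Condition \ref{cond:rows}. Then for one such $X$
it uses at least $c\,\eps^{-\rho/(2-\rho)}$ values on average.
\end{theorem}

\begin{proof}
Let $g_i(v)=\sin(i\pi v)$ on $[0,1]$ for $i=1,2$, extended by zero. Then
$\int_0^1g_1\,dg_2=-4/3$. For an even integer $N$, put
\[
X^i_t=\eta\sum_{k=0}^{N-1}\xi^i_k\,g_i(Nt-k),\qquad\eta=c_0N^{-1/(2\rho)},
\]
with standard normal variables $\xi^i_k$. In the \emph{free} model they are all
independent. In the model associated with a perfect matching of
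$\{0,\dots,N-1\}$, we set $\xi^i_k=\xi^i_{k'}$ whenever $k$ and $k'$ are matched,
and keep independence otherwise.

An increment $X_I^i$ involves at most two of the $\xi_k^i$, with coefficients
bounded by $C\eta\min(1,N|I|)$. Each of them is correlated with the path on at
most two cells of length $1/N$. Hence $v\mapsto EX_I^iX_v^i$ has total variation
at most
\[
C\eta^2\min(1,N|I|)\le Cc_0^2|I|^{1/\rho},
\]
with an absolute constant $C$. For small $c_0$, all the models satisfy Condition
\ref{cond:rows}.

The paths are Lipschitz, so \eqref{eq:example} is an ordinary differential
equation. Its solution satisfies $Y_1^2=\sum_kU_k$, where
\[
U_k=\eta\,\xi_k^2\int_0^1\sin\big(\eta\,\xi^1_kg_1\big)\,dg_2
\]
and the superscripts on $\xi_k$ denote components. The variable $U_0$ is
symmetric. As $N\to\infty$, its variance $\varsigma$ is asymptotic to
$\frac{16}9\eta^4$, and its fourth moment is $\cO(\varsigma^2)$. In particular
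$N\varsigma\asymp N^{-2\kappa}\to0$. In the free model and in any matched model,
$Ef(Y)$ equals, respectively,
\[
(E\cos U_0)^N=1-\tfrac12N\varsigma+o(N\varsigma),\qquad
(E\cos2U_0)^{N/2}=1-N\varsigma+o(N\varsigma).
\]
We can therefore choose an even $N\asymp\eps^{-1/(2\kappa)}$ for which the two
values differ by more than $8\eps$.

Run the algorithm with the same random numbers on the free model and on the model
of an independent, uniformly chosen matching. By Chebyshev's inequality, each
output is within $4\eps$ of its target with probability at least $15/16$. So the
runs differ with probability at least $7/8$. The two covariances agree at
$(v,v')$ unless $v$ and $v'$ lie in matched cells, and a given pair of distinct
cells is matched with probability $1/(N-1)$. If the free run uses $\mathcal N$
values, the runs thus differ with probability at most $E\mathcal N/(N-1)$. We
conclude that $E\mathcal N\ge\frac78(N-1)$.
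\end{proof}

\appendix
\section{Results quoted from rough path theory}

Fix $p\in(2\rho,4)$. For a piecewise linear path $x$, let
$\|x\|_{p\text{-var};[s,t]}$ be the homogeneous $p$-variation norm of the
step-$\lfloor p\rfloor$ lift of $(x^1,\dots,x^d)$. Given $\alpha>0$, put $t_0=0$
and
\[
t_{j+1}=\inf\big\{t>t_j:\|x\|^p_{p\text{-var};[t_j,t]}\ge\alpha\big\}\wedge1,
\qquad N_\alpha(x)=\max\{j:t_j<1\}.
\]
The same definition applies to rough paths. We use three known results.

\smallskip
(A1) Under Condition \ref{cond:rows}, the process $X$ has a canonical lift to a
geometric $p$-rough path. As the mesh of $D$ tends to zero, the solution of
\eqref{eq:rde} driven by $X^D$ converges to $Y$ uniformly, in probability. See
\cite[Chapters 12 and 15]{FV10} and \cite[Section 3.2]{BFRS16}.

\smallskip
(A2) There are $\alpha,c,C>0$, depending only on $p,\rho,K,d$, such that the lift
of every process satisfying Condition \ref{cond:rows} obeys
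\[
P(N_\alpha>u)\le C\exp\big(-cu^{1+1/\rho}\big),\qquad u>0.
\]
This is the estimate of \cite{CLL13}, in the form of \cite{FR13}, combined with
the Cameron--Martin embedding of \cite{FGGR16}. See
\cite[Sections 3.1 and 3.2]{BFRS16}. We use the $\alpha$ which belongs to the
constant $3K$.

\smallskip
(A3) If $\|x\|^p_{p\text{-var};[s,t]}\le\alpha$, then the derivatives of orders
$1,\dots,m$ of the flow of $dy=V(y)\,dx$ from $s$ to $t$ are bounded by a constant
depending only on $p,\alpha,m$ and $V$. This is \cite[Proposition 11.11]{FV10},
applied to the Young pairing of $(x^1,\dots,x^d)$ with time
\cite[Section 9.4]{FV10}.

\end{document}
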